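\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\rr}{\mathbb R}
\newcommand{\zz}{\mathbb Z}
\newcommand{\hh}{\mathbb H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf A short proof of the Mao--Yang bound for lattice points in Cygan--Kor\'anyi balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
Let $\cE_q(t)$ be the error term in the count of integer points in the Cygan--Kor\'anyi ball of radius $t$ on the Heisenberg group $\hh^q$. Mao and Yang \cite{MY26} recently proved that $|\cE_q(t)|\lesssim t^{2q-1+241/753}$ for $q\ge4$ and $|\cE_3(t)|\lesssim t^{16/3}\log t$. We give a short proof of the slightly stronger bound
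$$|\cE_q(t)|\lesssim t^{2q-1+13/41}\qquad\text{for all } q\ge3.$$
It uses Hardy's formula for sums of squares, one Poisson summation in the plane, and the $5$-th Derivative Test of van der Corput.

\section{Introduction}

The Gauss circle problem asks for the infimum of the exponents $\theta$ for which
$$\#\{m\in\zz^2: |m|^2\le x\}=\pi x+O(x^{\theta}).$$
The expected answer is $1/4$. Sierpi\'nski's value $1/3$ was first lowered by van der Corput, whose method led Nieland \cite{Nie28} to $27/82$. The later history is described in the preprint \cite{CGZZ26}, which gives the value $209/670$.

We study the corresponding question on the Heisenberg group $\hh^q\cong\rr^{2q}\times\rr$. The group law will play no role. We need only the balls of the Cygan--Kor\'anyi norm,
$$\cB_t:=\{(v,w)\in\rr^{2q}\times\rr: (|v|^4+w^2)^{1/4}\le t\},$$
and the associated error term
$$\cE_q(t):=\#(\zz^{2q+1}\cap\cB_t)-\vol(\cB_1)\,t^{2q+2}.$$

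Suppose that $q\ge3$. Garg, Nevo and Taylor \cite{GNT15}, who introduced the problem, showed that $|\cE_q(t)|\lesssim t^{2q}$. Gath \cite{Gat22} lowered the exponent to $2q-\frac23$. He also showed that $\cE_q(t)$ has size $t^{2q-1}$ in mean square, and predicted the same exponent pointwise.

\begin{conjecture}[Gath \cite{Gat22}]
If $q\ge3$, then $|\cE_q(t)|\lesssim_\epsilon t^{2q-1+\epsilon}$ for every $\epsilon>0$.
\end{conjecture}

A remark after Theorem 1 in the arXiv version of \cite{Gat22} announces that Huxley's form of the Bombieri--Iwaniec method yields the exponent $2q-\frac{77}{104}+\epsilon$. That is smaller than the exponents considered here, but rests on much deeper tools. Using only van der Corput's method, Mao and Yang \cite[Theorem 1.2]{MY26} proved that, for $t\ge10$,
\begin{equation}\label{MY}
|\cE_q(t)|\le C_q\begin{cases} t^{2q-2+\frac{994}{753}}, & q\ge4,\\ t^{\frac{16}{3}}\log t, & q=3.\end{cases}
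\end{equation}

\subsection{Main result}

The purpose of this paper is to give a simpler proof of \eqref{MY}. The argument treats all $q\ge3$ together and gives a little more.

\begin{theorem}\label{main}
For each integer $q\ge3$ there is a constant $C_q$ such that
$$|\cE_q(t)|\le C_q\,t^{2q-2+\frac{54}{41}},\qquad t\ge10.$$
\end{theorem}

\begin{remark}
(1) Theorem \ref{main} contains both cases of \eqref{MY}, because
$$\tfrac{54}{41}=1.3170\ldots<\tfrac{994}{753}=1.3200\ldots<\tfrac43.$$

(2) The number $\frac{54}{41}$ is four times Nieland's exponent. Mao and Yang name $\frac{27}{82}$ as the exponent one might hope to get from the $5$-th Derivative Test \cite[\S2.2]{MY26}. In their proof the zeros of the fifth derivative of the phase prevent this.
\end{remark}

\subsection{The methods}

Garg, Nevo and Taylor use smoothing and Poisson summation in $\rr^{2q+1}$, as well as slicing. Gath slices the ball and transforms the resulting sawtooth sums by Vaaler's lemma and the $B$-process. Mao and Yang apply Landau's formula to each horizontal slice and split the result into residue classes. They then use Ste\v{c}kin's inequality, the $B$-process on dyadic ranges, and the $5$-th or the $6$-th Derivative Test according to the range.

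We do not slice. The map $(v,w)\mapsto(|v|^2,w)$ sends $\cB_t$ onto a half disc of radius $t^2$, so we are counting points $m\in\zz^2$ in a disc with the weight $r_{2q}(m_1)$. Two observations keep the proof short.

First, Hardy's formula expresses this weight, up to a small error, as $m_1^{q-1}$ times an absolutely convergent series of additive characters. Under Poisson summation in the plane, a character merely translates the dual lattice, and our estimates are uniform in the translation. Thus no sawtooth sums, residue classes or $B$-process occur, and the case $q=3$ suffers no loss.

Second, so few frequencies lie near the zeros of the fifth derivative that they can be estimated trivially. Thus the $6$-th Derivative Test is unnecessary.

The individual tools are classical. Gath already uses the formula for $r_{2q}$, written with divisor sums \cite[(2.15)]{Gat22}. Smoothing followed by Poisson summation and stationary phase is the usual approach to convex bodies; see \cite{Hla50,GNT15}. The choice of the fifth derivative for the dual sum follows \cite{Nie28,MY26}, and cutting out the set where a derivative is small is a standard device. The results we quote are Lemmas \ref{hardy} and \ref{test}, together with textbook facts on Gauss sums and Bessel functions. No result proved in \cite{GNT15,Gat22,MY26} is used.

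Throughout, $q\ge3$ is fixed. Both $A\lesssim B$ and $A=O(B)$ mean that $|A|\le CB$ with $C$ depending at most on $q$. We write $e(u):=e^{2\pi iu}$ and $\widehat F(\xi):=\int_{\rr^2}F(x)e(-x\cdot\xi)\,dx$. The closed disc of radius $Y$ about the origin of $\rr^2$ is $D_Y$, and
$$g(x):=\max\{x_1,0\}^{q-1},\qquad x=(x_1,x_2)\in\rr^2.$$
Since $q\ge3$, the function $g$ is $C^1$ and $\nabla g$ is Lipschitz on bounded sets.

\section{Proof of the main result}

\subsection{Hardy's formula}

For $n\in\zz$ put $r_{2q}(n):=\#\{v\in\zz^{2q}:|v|^2=n\}$. Let $\cQ$ be the set of rational numbers in $(-\frac12,\frac12]$. For $\alpha=j/k\in\cQ$ in lowest terms, with $k\ge1$, define
$$c_\alpha:=\frac{\pi^q}{\Gamma(q)}\Bigl(\frac1k\sum_{l=1}^{k}e(\alpha l^2)\Bigr)^{2q}.$$
The Gauss sum here has modulus at most $\sqrt{2k}$, so $|c_\alpha|\lesssim k^{-q}$. As $q\ge3$, it follows that
\begin{equation}\label{conv}
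\sum_{\alpha\in\cQ\setminus\{0\}}\frac{|c_\alpha|}{|\alpha|^{3/2}}\lesssim\sum_{k\ge1}k^{\frac32-q}\sum_{j\ge1}j^{-\frac32}\lesssim1,
\qquad\text{and hence}\qquad \sum_{\alpha\in\cQ}|c_\alpha|\lesssim1.
\end{equation}
The next statement is the classical singular series formula for sums of squares; see \cite{Har20} or \cite[Chapters 12 and 13]{Gro85}.

\begin{lemma}[Hardy's formula]\label{hardy}
For all integers $n\ge1$,
$$r_{2q}(n)=n^{q-1}\sum_{\alpha\in\cQ}c_\alpha\,e(-\alpha n)+O(n^{q/2}).$$
For $q=3$ and $q=4$ the error term is zero.
\end{lemma}

Note that $\frac q2\le q-\frac52$ when $q\ge5$. Also $r_{2q}(0)=1$, and $r_{2q}(n)=0$ for $n<0$. Therefore, for every $q\ge3$ and $X\ge1$,
\begin{equation}\label{weight}
r_{2q}(m_1)=g(m)\sum_{\alpha\in\cQ}c_\alpha\,e(-\alpha m_1)+O(X^{q-\frac52}),\qquad m\in\zz^2\cap D_{2X}.
\end{equation}

\subsection{The Fourier transform of the weighted disc}

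Put
$$\Phi(\xi):=\int_{D_1}g(x)\,e(-x\cdot\xi)\,dx.$$
The set $\{v\in\rr^{2q}:|v|^2\le u\}$ has volume $\pi^qu^q/q!$, whose derivative in $u$ is $c_0u^{q-1}$. Hence
\begin{equation}\label{volume}
\vol(\cB_1)=c_0\,\Phi(0).
\end{equation}
We need the usual stationary phase expansion of $\Phi$. A proof is included because $g$ has limited smoothness.

\begin{lemma}\label{fourier}
Uniformly for $\lambda\ge1$ and unit vectors $\omega\in\rr^2$,
$$\Phi(\lambda\omega)=\frac{1}{2\pi\lambda^{3/2}}\sum_{\pm}g(\pm\omega)\,e\bigl(\mp(\lambda-\tfrac38)\bigr)+O(\lambda^{-2}).$$
In particular, since $\Phi$ is bounded, $|\Phi(\xi)|\lesssim|\xi|^{-3/2}$ for all $\xi\ne0$.
\end{lemma}

\begin{proof}
For a Lipschitz function $u$ on $D_1$, the divergence theorem gives
$$\int_{D_1}u\,e(-\lambda\omega\cdot x)\,dx=\frac{i}{2\pi\lambda}\Bigl(\int_{\partial D_1}(\omega\cdot x)\,u\,e(-\lambda\omega\cdot x)\,d\sigma-\int_{D_1}(\partial_\omega u)\,e(-\lambda\omega\cdot x)\,dx\Bigr).$$
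For $u=\partial_\omega g$ the right side is $O(\lambda^{-1})$. Taking $u=g$, we therefore get
\begin{equation}\label{boundary}
\Phi(\lambda\omega)=\frac{i}{2\pi\lambda}\int_0^{2\pi}G(\phi)\,e(-\lambda\cos\phi)\,d\phi+O(\lambda^{-2}),
\end{equation}
where $G(\phi):=g(\omega\cos\phi+\omega^\perp\sin\phi)\cos\phi$ and $\omega^\perp$ is a unit vector orthogonal to $\omega$.

Define $A$ and $B$ by $A\pm B=\pm g(\pm\omega)$. Then $U(\phi):=G(\phi)-A-B\cos\phi$ has a Lipschitz derivative and vanishes at each $\phi_0\in\pi\zz$. Since
$$\frac{U(\phi)}{\phi-\phi_0}=\int_0^1U'\bigl(\phi_0+\tau(\phi-\phi_0)\bigr)\,d\tau,$$
the periodic function $U(\phi)/\sin\phi$ is Lipschitz, uniformly in $\omega$. One integration by parts now shows that $U$ contributes $O(\lambda^{-1})$ to the integral in \eqref{boundary}. The part $A+B\cos\phi$ contributes
$$2\pi AJ_0(2\pi\lambda)-2\pi iBJ_1(2\pi\lambda)=\lambda^{-\frac12}\sum_\pm(A\pm B)\,e\bigl(\mp(\lambda-\tfrac18)\bigr)+O(\lambda^{-\frac32}),$$
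by the expansion $J_\nu(z)=\sqrt{2/(\pi z)}\cos(z-\frac{\nu\pi}2-\frac\pi4)+O(z^{-3/2})$ of the Bessel functions \cite[\S7.21]{Wat44}. Inserting this in \eqref{boundary} and using $\pm i=e(\pm\frac14)$ proves the lemma.
\end{proof}

\subsection{Estimate of the exponential sum}

We use the case $k=5$ of van der Corput's $k$-th Derivative Test; see \cite[Theorem 5.13]{Tit86} or \cite[Theorem 8.20]{IK04}.

\begin{lemma}[$5$-th Derivative Test]\label{test}
Let $N\ge1$ and $\Lambda>0$. Let $I$ be an interval of length at most $N$, and let $f\in C^5(I)$ be real with $\Lambda\le|f^{(5)}|\le32\Lambda$ on $I$. Then
$$\Bigl|\sum_{s\in I\cap\zz}e(f(s))\Bigr|\lesssim N\Lambda^{\frac1{30}}+N^{\frac78}\Lambda^{-\frac1{30}}.$$
\end{lemma}

The right side is at least $1$, so endpoints and intervals of length less than $1$ need no separate treatment. We apply the test on the translated lattices
$$L_\alpha:=\zz^2+(\alpha,0).$$

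\begin{lemma}\label{sum}
Let $Y\ge1$ and $R\ge\frac12$. Let $b$ be a $C^1$ function on the annulus $\Omega_R:=\{\xi\in\rr^2:R\le|\xi|<2R\}$ with $|b|+R|\nabla b|\le1$. Then, uniformly in $\alpha\in\rr$,
$$\Bigl|\sum_{\xi\in L_\alpha\cap\Omega_R}b(\xi)\,e(\pm Y|\xi|)\Bigr|\lesssim Y^{\frac1{30}}R^{\frac{28}{15}}+Y^{-\frac1{30}}R^{\frac{49}{24}}.$$
\end{lemma}

\begin{proof}
Write $\xi=(a,s)$. Differentiating five times gives
$$\frac{\partial^5|\xi|}{\partial s^5}=\frac{15\,p(\xi)}{|\xi|^4},\qquad p(\xi):=\frac{a^2s\,(\sqrt3a-2s)(\sqrt3a+2s)}{|\xi|^5},\qquad |p|\le4.$$

We first discard the points of $\Omega_R$ where $|p|<1/R$. Let $\ell$ be the smallest of the four numbers $|a|$, $|s|$, $|\sqrt3a\pm2s|$. Any two of these linear forms are independent, so the other three numbers are $\gtrsim R$, and thus $|p|\gtrsim(\ell/R)^2$. The discarded points therefore lie within distance $O(R^{1/2})$ of four fixed lines. Only $O(R^{3/2})$ points of $L_\alpha\cap\Omega_R$ do so, and $R^{3/2}\lesssim Y^{1/30}R^{28/15}$.

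Every other point of $\Omega_R$ satisfies $\mu\le|p|<2\mu$ for exactly one $\mu\in\{\frac1R,\frac2R,\frac4R,\dots\}$, and $\mu\le4$. Fix $\mu$ and $a$. After squaring, the conditions $\xi\in\Omega_R$ and $\mu\le|p(\xi)|<2\mu$ become four polynomial inequalities in $s$ of degree at most $10$. So they define $O(1)$ disjoint intervals, each of length at most $4R$. On each of them and on its subintervals, Lemma \ref{test} applies to $f(s)=\pm Y|\xi|$ with $N=4R$ and $\Lambda=\frac{15}{16}\mu YR^{-4}$. The weight $b$ has supremum and variation $O(1)$ there, so partial summation removes it. Summing over the $O(R)$ values of $a\in\alpha+\zz$ with $|a|<2R$, we see that the points belonging to $\mu$ contribute
$$\lesssim R^2(\mu YR^{-4})^{\frac1{30}}+R^{\frac{15}8}(\mu YR^{-4})^{-\frac1{30}}.$$
Since $\sum_\mu\mu^{1/30}\lesssim1$ and $\sum_\mu\mu^{-1/30}\lesssim R^{1/30}$, the lemma follows.
\end{proof}

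\subsection{Proof of Theorem \ref{main}}

Set $X:=t^2$ and $H:=X^{14/41}$. We must show that
$$\#(\zz^{2q+1}\cap\cB_t)=\sum_{m\in\zz^2\cap D_X}r_{2q}(m_1)$$
equals $\vol(\cB_1)X^{q+1}+O(X^q/H)$, because $X^q/H=t^{2q-2+54/41}$.

Fix a smooth function $\rho\ge0$ supported in $D_1$ with integral $1$. Put $\rho_H(x):=H^2\rho(Hx)$ and
$$S(Y):=\sum_{m\in\zz^2}r_{2q}(m_1)\,(\one_{D_Y}*\rho_H)(m).$$
Since $r_{2q}\ge0$, our count lies between $S(X-1/H)$ and $S(X+1/H)$. From now on let $Y=X\pm1/H$. Then $Y^{q+1}=X^{q+1}+O(X^q/H)$, so it suffices to prove that
\begin{equation}\label{goal}
S(Y)=\vol(\cB_1)\,Y^{q+1}+O(X^q/H).
\end{equation}

Let $F:=(g\one_{D_Y})*\rho_H$. Both $F$ and $\one_{D_Y}*\rho_H$ are smooth and supported in $D_{2X}$, which contains $O(X^2)$ integer points. As $|\nabla g|\lesssim X^{q-2}$ on $D_{2X}$, we have
$$g\cdot(\one_{D_Y}*\rho_H)=F+O(X^{q-2}/H).$$
Combining this with \eqref{weight}, \eqref{conv} and $H\le X^{1/2}$ gives
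$$S(Y)=\sum_{\alpha\in\cQ}c_\alpha\sum_{m\in\zz^2}F(m)\,e(-\alpha m_1)+O(X^q/H).$$
By the homogeneity of $g$, we have $\widehat F(\xi)=Y^{q+1}\Phi(Y\xi)\widehat\rho(\xi/H)$. Poisson summation thus yields
\begin{equation}\label{poisson}
S(Y)=\sum_{\alpha\in\cQ}c_\alpha\sum_{\xi\in L_\alpha}Y^{q+1}\,\Phi(Y\xi)\,\widehat\rho(\xi/H)+O(X^q/H).
\end{equation}

\medskip\noindent\emph{The frequencies $|\xi|<\frac12$.}
The only possible such point of $L_\alpha$ is $(\alpha,0)$. For $\alpha=0$ it gives the main term $\vol(\cB_1)Y^{q+1}$, by \eqref{volume}. By Lemma \ref{fourier} and \eqref{conv}, the other $\alpha$ together contribute
$$\lesssim X^{q-\frac12}\sum_{\alpha\in\cQ\setminus\{0\}}|c_\alpha|\,|\alpha|^{-\frac32}\lesssim X^{q-\frac12}\le X^q/H.$$

\medskip\noindent\emph{The frequencies $|\xi|\ge\frac12$.}
Fix $\alpha$, and split these frequencies into the annuli $\Omega_R$ with $R=\frac12,1,2,4,\dots$. Since $\widehat\rho$ is a Schwartz function, Lemma \ref{fourier} shows that on $\Omega_R$
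$$Y^{q+1}\Phi(Y\xi)\,\widehat\rho(\xi/H)=Y^{q-\frac12}\sum_\pm b_\pm(\xi)\,e(\mp Y|\xi|)+O\bigl(X^{q-1}R^{-2}\min\{1,H/R\}\bigr),$$
where
$$b_\pm(\xi):=\frac{e(\pm\frac38)}{2\pi|\xi|^{3/2}}\,g\Bigl(\pm\frac{\xi}{|\xi|}\Bigr)\,\widehat\rho\Bigl(\frac\xi H\Bigr),
\qquad |b_\pm|+R|\nabla b_\pm|\lesssim R^{-\frac32}\min\{1,H/R\}.$$
Each $\Omega_R$ contains $O(R^2)$ points of $L_\alpha$, so the error terms add up to $O(X^{q-1}\log X)$, which is $O(X^q/H)$. By Lemma \ref{sum}, the terms with $b_\pm$ add up to
\begin{align*}
&\lesssim X^{q-\frac12}\sum_R\min\{1,H/R\}\Bigl(X^{\frac1{30}}R^{\frac{11}{30}}+X^{-\frac1{30}}R^{\frac{13}{24}}\Bigr)\\
&\lesssim X^{q-\frac12}\Bigl(X^{\frac1{30}}H^{\frac{11}{30}}+X^{-\frac1{30}}H^{\frac{13}{24}}\Bigr)\\
&=X^{q-\frac12}\Bigl(X^{\frac{390}{2460}}+X^{\frac{373}{2460}}\Bigr)\lesssim X^{q-\frac{14}{41}}=X^q/H.
\end{align*}
These bounds are uniform in $\alpha$, and $\sum_\alpha|c_\alpha|\lesssim1$. Hence the frequencies $|\xi|\ge\frac12$ contribute $O(X^q/H)$ to \eqref{poisson}. This proves \eqref{goal}, and with it Theorem \ref{main}. \qed

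\end{document}
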